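\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Proof}{\noindent{\sc Proof}\hspace{0.2in}}
\newcommand{\QED}{\nobreak\hspace{0.5em}\rule{6pt}{6pt}\par\medskip}
\newcommand{\F}{{\mathcal F}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\V}{{\bf V}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\uN}{{\mathfrak u}_{\N}}
\newcommand{\fN}{{\mathfrak f}_{\N}}
\newcommand{\non}{{\rm non}}
\newcommand{\cof}{{\rm cof}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\mup}{\mu_{\vec p}}

\begin{document}

\title{The least number of ultrafilters with null intersection is
$\non(\N_\cc)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZFC that the least number of ultrafilters on $\omega$ whose
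intersection has measure zero equals the least size of a non-null subset
of $2^\cc$. This number lies between $\non(\N)$ and $\cof(\N)$, and both
inequalities can be strict. We also prove, without Martin's Axiom, that some
$\aleph_1$ nonmeasurable filters have an intersection of measure zero.
\end{abstract}

Bartoszy\'nski and Shelah \cite{BS} built a model in which fewer than
$\cc=2^{\aleph_0}$ ultrafilters have an intersection of measure zero. Here
we compute in ZFC how many ultrafilters are needed.

Filters are proper filters on $\omega$ extending the filter $\F_0$ of
cofinite sets. They are viewed as subsets of $2^\omega$, which carries the
usual measure $\mu$. The null and meager ideals of $2^\omega$ are $\N$ and
$\M$. For an infinite set $S$, let $\nu_S$ be the completed usual product
measure on $2^S$ and let $\N_S$ be its null ideal. Thus a set is in $\N_S$
iff it can be covered by countably many clopen sets of arbitrarily small
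total measure. The least size of a subset of $2^S$ not in $\N_S$ is
$\non(\N_S)$. For Cicho\'n's diagram and for Cohen and random forcing we
refer to \cite{BJ}.

\section{Introduction}

We first recall what is known about intersections of filters, and indicate
what is added below.

\begin{theorem}[Sierpi\'nski; see \cite{BS}]\label{sier}
Every measurable filter is null. No ultrafilter is measurable or has the
Baire property.\QED
\end{theorem}

For category, the number of ultrafilters needed is always $\cc$.

\begin{theorem}[Plewik \cite{P}]\label{plewik}
If an intersection of ultrafilters has the Baire property, then at least
$\cc$ ultrafilters occur in it.\QED
\end{theorem}

For measure there are two cardinals to consider. Let $\uN$ be the least size
of a family of ultrafilters with null intersection. Following \cite{Ba2}, let
$\fN$ be the least size of a family of nonmeasurable filters with null
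intersection. Since $\F_0$ is an intersection of $\cc$ ultrafilters,
$\fN\le\uN\le\cc$.

\begin{theorem}[Talagrand \cite{T}]\label{tal}
Nonmeasurability of filters is preserved by countable intersections.
Hence $\fN\ge\aleph_1$.\QED
\end{theorem}

The result we improve is the following answer to a question of Fremlin.

\begin{theorem}[Bartoszy\'nski, Shelah \cite{BS}]\label{bs}
$\uN=\aleph_1<\cc$ is consistent with ZFC.\QED
\end{theorem}

In Section 2 we prove that
$$\uN=\non(\N_\cc).$$
So the conclusion of Theorem \ref{plewik} fails for measure exactly when
$2^\cc$ has a non-null subset of size less than $\cc$. We also find the
corresponding number for every product measure on $2^\omega$ with
probabilities in $(0,1)$.

The cardinals $\non(\N_\kappa)$ are studied in \cite{K} and
\cite[\S523]{F2}. The first few of them coincide.

\begin{theorem}[Kraszewski \cite{K}]\label{kra}
$\non(\N)=\non(\N_{\omega_1})=\non(\N_{\omega_2})$.\QED
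\end{theorem}

Hence $\uN=\non(\N)$ whenever $\cc\le\aleph_2$. In Section 3 we show that
this can fail when $\cc=\aleph_3$, but that $\uN\le\cof(\N)$ is a theorem of
ZFC. In particular $\uN<\cc$ holds in every model of $\cof(\N)<\cc$.

For arbitrary filters, the following was known.

\begin{theorem}[Fremlin \cite{F1}; see \cite{Ba1,Ba2}]\label{fremlin}
Under Martin's Axiom there are $\cc$ nonmeasurable filters, any uncountably
many of which have a null intersection.\QED
\end{theorem}

The same conclusion is obtained in \cite{BS} after adding random reals. In
Section 4 we prove it in ZFC, so that $\fN=\aleph_1$.

\section{Intersection of ultrafilters}

This section contains the main result.

\begin{theorem}\label{main}
$\uN=\non(\N_\cc)$. More precisely:
\begin{enumerate}
\item the intersection of fewer than $\non(\N_\cc)$ ultrafilters has outer
measure one;
\item there are ultrafilters $\U_z$, $z\in2^\cc$, such that
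$\bigcap_{z\in Z}\U_z$ is null for every non-null set $Z\subseteq2^\cc$.
\end{enumerate}
\end{theorem}

\Proof
It costs nothing to work with a general product measure. Given a sequence
$\vec p=\langle p_i:i\in\omega\rangle$ in $(0,1)$, let $\mup$ be the
distribution of a random set containing each $i$ independently with
probability $p_i$.

The first lemma finds a large, prescribed configuration inside any closed
set of positive measure. The use of rapidly growing blocks is in the spirit of
the small sets of \cite{Ba1}.

\begin{lemma}\label{blocks}
Let $K\subseteq2^\omega$ be closed with $\mup(K)>0$. For $k\ge1$ let $T_k$ be
a nonempty finite set and let $m_k\in\omega$. For $t\in T_k$ and $i\in\omega$
let $E^k_i(t)\subseteq[0,1)$ be a Borel set of Lebesgue measure $p_i$. Then
there are integers $n_1<n_2<\cdots$ with $n_k\ge m_k$, a set
$s\subseteq n_1$, and points $u_i\in[0,1)$ such that for every
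$f\in\prod_{k\ge1}T_k$ the set
$$X_f=s\cup\bigcup_{k\ge1}
\bigl\{i\in[n_k,n_{k+1}):u_i\in E^k_i(f(k))\bigr\}$$
belongs to $K$.
\end{lemma}

\Proof
Let $K_n=\{X:\exists Y\in K\ \ X\cap n=Y\cap n\}$. These clopen sets decrease
to $K$. Choose increasing $n_k\ge m_k$ with
$$|T_1|\cdots|T_k|\cdot\mup(K_{n_k}\setminus K)<2^{-k}\mup(K).$$
Choose the $u_i$ independently and uniformly from $[0,1)$, and put
$s=\{i<n_1:u_i<p_i\}$. For each fixed $f$ the random set $X_f$ has
distribution $\mup$.

If $X_f\notin K$, then either $X_f\notin K_{n_1}$ or
$X_f\in K_{n_k}\setminus K_{n_{k+1}}$ for some $k\ge1$. The first event does
not depend on $f$ and has probability at most $1-\mup(K)$. The second depends
on $f$ only through $f(1),\dots,f(k)$ and has probability at most
$\mup(K_{n_k}\setminus K)$. So the probability that $X_f\notin K$ for some $f$
is at most
$$1-\mup(K)+\sum_{k\ge1}|T_1|\cdots|T_k|\cdot\mup(K_{n_k}\setminus K)<1 .$$
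Any outcome outside this event is as required.\QED

\begin{lemma}\label{lower}
Suppose that $\delta=\inf_ip_i>0$ and that $\mathcal A$ is a family of fewer
than $\non(\N_\cc)$ ultrafilters. Then $\bigcap\mathcal A$ meets every closed
set $K$ with $\mup(K)>0$.
\end{lemma}

\Proof
Write $R=2^\omega$, regarded as an index set of size $\cc$. Let $G_k$ be the
finite set of those $z\in2^R$ for which $z(r)$ depends only on $r\rest k$.
A clopen set $O\subseteq2^R$ depends on finitely many coordinates $r$. As
soon as these have distinct restrictions to $k$, we have
\begin{equation}\label{equi}
|O\cap G_k|=\nu_R(O)\cdot|G_k| .
\end{equation}

Let $h_k:[0,1)\to G_k$ take each value on an interval of length $1/|G_k|$.
Put
$$T_k=\{t\subseteq G_k:|t|\le\delta|G_k|\}.$$
For $t\in T_k$ choose a Borel set $E^k_i(t)\supseteq h_k^{-1}[t]$ of measure
$p_i$. Apply Lemma \ref{blocks}, with $m_k=0$. Put $y_i=h_k(u_i)$ for
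$i\in[n_k,n_{k+1})$, and for $\U\in\mathcal A$ let $z_\U$ be the limit of the
sequence $\langle y_i:i\ge n_1\rangle$ along $\U$ in the compact space $2^R$.

The set $\{z_\U:\U\in\mathcal A\}$ has size less than $\non(\N_\cc)$, so it is
null. Cover it by the union of clopen sets
$\emptyset=O_0\subseteq O_1\subseteq\cdots$, each of measure less than
$\delta$. Let $l(k)$ be the largest $l\le k$ such that $O_l\cap G_k\in T_k$.
By (\ref{equi}), $l(k)\to\infty$. Define $f(k)=O_{l(k)}\cap G_k$. Then
$X_f\in K$.

Fix $\U\in\mathcal A$ and choose $l$ with $z_\U\in O_l$. Since $O_l$ is open,
the set $Y=\{i\ge n_1:y_i\in O_l\}$ belongs to $\U$. If $l(k)\ge l$ and
$i\in Y\cap[n_k,n_{k+1})$, then $h_k(u_i)=y_i\in f(k)$, and so $i\in X_f$.
Thus $Y\setminus X_f$ is finite and $X_f\in\U$.\QED

For the other direction fix an ultrafilter $\mathcal V$. For an infinite set
$W=\{w_0<w_1<\cdots\}$ define
$$d_W(X)=\lim_{n\to\mathcal V}\frac{|\{j<n:w_j\in X\}|}{n}.$$
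This is a finitely additive probability on ${\mathcal P}(\omega)$ which
vanishes on finite sets. Densities along an ultrafilter are also used in
\cite{BS}. That they give null filters is discussed in \cite{KS}, with credit
to Fremlin and Talagrand. The passage from non-null sets to ultrafilters
below is the standard way of bounding the centering number of a measure
algebra; see \cite[\S524]{F2}.

\begin{lemma}\label{upper}
Suppose that $\liminf_ip_i<1$. There are ultrafilters $\U_z$, $z\in2^\cc$,
such that $\bigcap_{z\in Z}\U_z$ is $\mup$-null for every non-null set
$Z\subseteq2^\cc$.
\end{lemma}

\Proof
Choose $q<1$ and an infinite $W$ with $p_i\le q$ for $i\in W$. Write $d=d_W$.
The metric completion of ${\mathcal P}(\omega)/\{X:d(X)=0\}$ is a probability
algebra of Maharam type at most $\cc$. By Maharam's theorem it has a
measure-preserving embedding into the measure algebra of $\nu_\cc$
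\cite[\S332]{F2}. Compose this embedding with a lifting for $\nu_\cc$
\cite[\S341]{F2}. We obtain a Boolean homomorphism $\theta$ from
${\mathcal P}(\omega)$ to the measurable subsets of $2^\cc$ such that
$\nu_\cc(\theta(X))=d(X)$, and $\theta(X)=\emptyset$ whenever $d(X)=0$. For
each $z\in2^\cc$,
$$\U_z=\{X\subseteq\omega:z\in\theta(X)\}$$
is then an ultrafilter extending $\F_0$.

Let $Z$ be non-null and put $\F=\bigcap_{z\in Z}\U_z$. If $X\in\F$ then
$Z\subseteq\theta(X)$, so
$$a=\inf\{d(X):X\in\F\}\ge\nu_\cc^*(Z)>0 .$$
Choose $B\in\F$ with $q\cdot d(B)<a$. Every $X\in\F$ satisfies
$d(X\cap B)\ge a$. On the other hand, by the strong law of large numbers,
$$\frac1n\sum_{j<n}1_B(w_j)\bigl(1_X(w_j)-p_{w_j}\bigr)\longrightarrow0$$
for $\mup$-almost every $X$. Each such $X$ has
$d(X\cap B)\le q\cdot d(B)<a$. Therefore $\F$ is $\mup$-null.\QED

Theorem \ref{main} is the case $p_i=\frac12$ of Lemmas \ref{lower} and
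\ref{upper}.\QED

The same lemmas settle the problem for all the measures $\mup$. If
$\sum_i(1-p_i)<\infty$, then $\mup(\F_0)=1$ and no filter is null. The
remaining cases are as follows.

\begin{theorem}\label{product}
Suppose that $\sum_i(1-p_i)=\infty$. The least number of ultrafilters whose
intersection is $\mup$-null is
\begin{enumerate}
\item $1$, if $\liminf_ip_i=0$;
\item $\non(\N_\cc)$, if $0<\liminf_ip_i<1$;
\item $\cc$, if $\lim_ip_i=1$.
\end{enumerate}
\end{theorem}

\Proof
1) Take an infinite $B$ with $\sum_{i\in B}p_i<\infty$. Almost every set has
finite intersection with $B$, so every ultrafilter containing $B$ is null.
This observation is Talagrand's; see \cite{Ba1}.

2) Apply Lemmas \ref{lower} and \ref{upper}.

3) The filter $\F_0$ is $\mup$-null, so $\cc$ ultrafilters suffice. For the
converse we use an almost disjoint family, as in the category case. Let $K$ be
closed with $\mup(K)>0$. Let $T_k$ be the set of binary sequences of length
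$k$, and choose $m_k$ so that $1-p_i\le2^{-k}$ for $i\ge m_k$. For such $i$
the sets $E^k_i(t)$, $t\in T_k$, can be chosen with pairwise disjoint
complements. Apply Lemma \ref{blocks} and consider the functions
$f_r(k)=r\rest k$ for $r\in2^\omega$. The sets $X_{f_r}$ lie in $K$, and their
complements are pairwise almost disjoint. Hence each ultrafilter contains
$X_{f_r}$ for all but at most one $r$. So the intersection of fewer than $\cc$
ultrafilters meets $K$.\QED

\section{Position in Cicho\'n's diagram}

In this section we find all the inequalities provable between $\uN$ and a
cardinal of Cicho\'n's diagram.

\begin{theorem}\label{cof}
$\non(\N)\le\uN\le\cof(\N)$.
\end{theorem}

\Proof
By Theorem \ref{main} we may replace $\uN$ by $\non(\N_R)$, where
$R=2^\omega$. A non-null subset of $2^R$ has a non-null projection onto any
countably infinite set of coordinates. This gives the first inequality.

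For the second we use Bartoszy\'nski's characterization of $\cof(\N)$
\cite[Section 2.3]{BJ}. It provides a family of $\cof(\N)$ functions $S$, with
$S(m)\subseteq\omega$ and $|S(m)|\le2^m$, such that for every
$g\in\omega^\omega$ some $S$ in the family satisfies $g(m)\in S(m)$ for all but
finitely many $m$. Closing the family under finite changes, we may require
this for all $m$. In particular, there is a family $H$ of at most $\cof(\N)$
increasing functions $h$, with $h(k)>k$, such that every element of
$\omega^\omega$ is pointwise below a member of $H$.

Call a sequence of integers $n_{-1}=n_0=0<n_1<n_2<\cdots$ a {\em scale}, and
put
$$e_m=2^mn_{m-2}+2m+2\qquad(m\ge1).$$
A {\em test} $\tau$ on this scale consists of points $r_i\in R$
($i\in\omega$) and sets $C_m$ of binary sequences of length $n_m$ ($m\ge1$)
such that for all $m\ge1$:
\begin{enumerate}
\item[(a)] the sequences $r_i\rest n_{m+1}$, $i<n_m$, are pairwise distinct;
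\item[(b)] $|C_m|\le2^{n_m-e_m}$.
\end{enumerate}
A point $z\in2^R$ {\em passes} $\tau$ if
$\langle z(r_i):i<n_m\rangle\notin C_m$ for every $m\ge1$. To each $h\in H$
attach the scale defined recursively by $n_{m+1}=h(e_{m+2})$ for $m\ge0$. Note
that $e_{m+2}$ is computed from $n_m$ and exceeds it.

\begin{lemma}\label{tests}
If $Z\subseteq2^R$ is null, then on the scale attached to some $h\in H$ there
is a test which no element of $Z$ passes.
\end{lemma}

\Proof
Cover $Z$ by countably many clopen sets of total measure less than $1/16$.
They depend on countably many coordinates. So there are distinct
$r_0,r_1,\ldots\in R$ and an open set $O\subseteq2^\omega$ with
$\mu(O)<1/16$ such that $\langle z(r_i):i\in\omega\rangle\in O$ for all
$z\in Z$.

Let $O_n$ be the union of the cylinders of length $n$ contained in $O$; thus
$O_0=\emptyset$. Choose $h\in H$ so large that, for every $k$,
$\mu(O\setminus O_{h(k)})\le2^{-k}$ and the sequences $r_i\rest h(k)$, $i<k$,
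are distinct. On the attached scale (a) holds, because $n_m\le e_{m+2}$.

Let $C_m$ consist of the sequences of length $n_m$ whose cylinders are
contained in $O_{n_m}\setminus O_{n_{m-1}}$. Condition (b) holds for $m=1$
because $e_1=4$, and for $m\ge2$ because $n_{m-1}=h(e_m)$. The cylinders given
by all the $C_m$ cover $O$, so no element of $Z$ passes this test.\QED

Fix a scale. The $m$-th approximation to a test $\tau$ is
$$\tau[m]=\bigl\langle\langle r_i\rest n_{m+1}:i<n_m\rangle,
C_1,\dots,C_m\bigr\rangle .$$
Call a family $\mathcal T$ of tests on this scale {\em thin} if
$|\{\tau[m]:\tau\in\mathcal T\}|\le2^m$ for every $m\ge1$.

\begin{lemma}\label{thin}
If $\mathcal T$ is thin, then some $z\in2^R$ passes all the tests in
$\mathcal T$.
\end{lemma}

\Proof
Write $r_i^\tau$ and $C_m^\tau$ for the entries of $\tau$. Let $R'$ be the set
of all $r_i^\tau$ with $\tau\in\mathcal T$ and $i\in\omega$. We shall give each
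$r\in R'$ a finite label, and choose $z$ as a random function of the labels.

For $m\ge1$ put
$$B_m=\{r_i^\tau\rest n_{m+1}:\tau\in\mathcal T,\ i<n_{m-2}\}.$$
Then $|B_m|\le2^mn_{m-2}$, and $B_1=\emptyset$. If $r=r_i^\tau$ and $i<n_m$,
then $r\rest n_{j+1}\in B_j$ for all $j\ge m+2$. So for $r\in R'$ there is a
largest $j\ge1$ with $r\rest n_{j+1}\notin B_j$. Call it $j(r)$, and define the
label of $r$ to be
$$\ell(r)=r\rest n_{j(r)+1}.$$
For $\tau\in\mathcal T$ and $m\ge1$ the labels have two properties.
\begin{enumerate}
\item[(i)] The sequence $\langle\ell(r_i^\tau):i<n_m\rangle$ is determined by
$\tau[m+1]$. Indeed, for $i<n_m$ the number $j(r_i^\tau)$ is the largest
$j\le m+1$ with $r_i^\tau\rest n_{j+1}\notin B_j$. So both it and the label
can be read from $r_i^\tau\rest n_{m+2}$.
\item[(ii)] At least $n_m-|B_m|$ of the labels $\ell(r_i^\tau)$, $i<n_m$, are
distinct. Indeed, by (a), all but at most $|B_m|$ of the $i<n_m$ satisfy
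$r_i^\tau\rest n_{m+1}\notin B_m$. For these $i$ we have $j(r_i^\tau)\ge m$,
so their labels extend the distinct sequences $r_i^\tau\rest n_{m+1}$.
\end{enumerate}

Choose $x:2^{<\omega}\to2$ by independent tosses of a fair coin. Put
$z(r)=x(\ell(r))$ for $r\in R'$, and $z(r)=0$ otherwise. By (ii) and (b), for
fixed $\tau$ and $m$ the event
$$\langle z(r_i^\tau):i<n_m\rangle\in C_m^\tau$$
has probability at most $|C^\tau_m|\cdot2^{|B_m|-n_m}\le2^{-2m-2}$. By (i), as
$\tau$ ranges over $\mathcal T$ there are at most $2^{m+1}$ different events
of this form. So the probability that $z$ fails some test in $\mathcal T$ is
at most $\sum_{m\ge1}2^{m+1}2^{-2m-2}=\frac12$.\QED

We return to Theorem \ref{cof}. On a given scale, the approximations $\tau[m]$
range over a countable set. By the characterization of $\cof(\N)$ quoted
above, the tests on that scale are covered by $\cof(\N)$ thin families. Do
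this for the scale attached to each $h\in H$, and choose a point for each thin
family by Lemma \ref{thin}. The set $Z$ of chosen points has size at most
$\cof(\N)$, and every test on any of these scales is passed by an element of
$Z$. By Lemma \ref{tests}, $Z$ is not null.\QED

Next we show that neither inequality can be replaced by an equality.

\begin{theorem}\label{strict}
Assume GCH and let $\lambda$ be a cardinal of uncountable cofinality. Add
$\lambda$ Cohen reals, and then force with the measure algebra of
$2^{\omega_1}$. In the extension $\non(\N)=\aleph_1$, $\cof(\N)=\cc=\lambda$,
and $\uN>\kappa$ for every uncountable $\kappa$ with $\kappa^{++}\le\lambda$.
In particular:
\begin{enumerate}
\item if $\lambda=\aleph_3$, then $\non(\N)<\uN=\aleph_2<\cof(\N)$;
\item if $\lambda=\aleph_{\omega_1}$, then $\non(\N)=\aleph_1$, and yet every
intersection of fewer than $\cc$ ultrafilters is nonmeasurable.
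\end{enumerate}
\end{theorem}

\Proof
Let $\V$ be the ground model and $\V_1$ the Cohen extension. In $\V_1$ we have
$\mathfrak d=\cc=\lambda$. This remains true in the final model, since measure
algebras are ccc and $\omega^\omega$-bounding. The $\aleph_1$ random reals form
a non-null set. It remains to estimate $\uN=\non(\N_\lambda)$. Fix an
uncountable $\kappa$ with $\kappa^{++}\le\lambda$.

\begin{lemma}\label{cohen}
In $\V_1$, let $f_\xi:\kappa\times\omega\to\omega_1$ for $\xi<\kappa^{++}$.
There are pairwise disjoint sets $J_n\subseteq\kappa^{++}$ with $|J_n|=n$
$(n\ge1)$ such that for each $\alpha<\kappa$ there are infinitely many $n$ for
which $\xi\mapsto f_\xi(\alpha,n)$ is constant on $J_n$.
\end{lemma}

\Proof
Work in $\V$, with finite partial functions from $\lambda$ to $2$ as
conditions. A name for $f_\xi$ is given by choosing, for each $(\alpha,n)$, a
countable maximal antichain labeled with the values it decides. All these
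conditions have domains in one set $A_\xi\subseteq\lambda$ of size $\kappa$.

By GCH, $\kappa^{++}$ of the sets $A_\xi$ form a $\Delta$-system with some root
$A$. Up to bijections fixing $A$ pointwise, there are at most
$2^\kappa=\kappa^+$ such names. So for infinitely many $\xi$ from the
$\Delta$-system the names are copies of one another under bijections between
the sets $A_\xi$ which fix $A$. Choose disjoint sets $J_n$, with $|J_n|=n$,
among these $\xi$.

Let a condition $p$ and $\alpha<\kappa$ be given. For all large $n$, the domain
of $p$ misses $A_\xi\setminus A$ for every $\xi\in J_n$. Take such an $n$ and
one $\xi\in J_n$. In the antichain deciding $f_\xi(\alpha,n)$ choose $q_\xi$
compatible with $p$. For $\eta\in J_n$ let $q_\eta$ be the copy of $q_\xi$ on
$A_\eta$. The copies agree on $A$, and outside $A$ their domains are disjoint
from each other and from the domain of $p$. Hence
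$p\cup\bigcup_{\eta\in J_n}q_\eta$ is a condition. It gives the same value to
all $f_\eta(\alpha,n)$, $\eta\in J_n$. The lemma follows by genericity.\QED

Now work in $\V_1$, and let $\dot z_\alpha$, $\alpha<\kappa$, be names for
elements of $2^\lambda$ with respect to the measure algebra. Enumerate the
clopen subsets of $2^{\omega_1}$ as $\{D_\gamma:\gamma<\omega_1\}$. For
$\xi<\kappa^{++}$ choose $f_\xi(\alpha,n)$ so that $D_{f_\xi(\alpha,n)}$
differs from the Boolean value of ``$\dot z_\alpha(\xi)=1$'' by a set of
measure at most $2^{-n}$. Let the $J_n$ be given by Lemma \ref{cohen}.

If $f_\xi(\alpha,n)$ is constant for $\xi\in J_n$, then the Boolean value of
``$\dot z_\alpha$ is not constant on $J_n$'' has measure at most $n2^{-n}$.
For each $\alpha$ this happens for infinitely many $n$. So every
$\dot z_\alpha$ is forced to belong to
$$\{z\in2^\lambda:z\hbox{ is constant on }J_n
\hbox{ for infinitely many }n\}.$$
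This set is null because $\sum_n2^{1-n}<\infty$. Thus
$\non(\N_\lambda)>\kappa$ in the final model.

Statement (2) follows at once. For (1) we still need
$\non(\N_{\omega_3})\le\aleph_2$, which is a standard argument (compare
\cite{K} and \cite[\S523]{F2}). By Theorem \ref{kra} there is a non-null
$Z\subseteq2^{\omega_2}$ of size $\aleph_1$. Take pairwise eventually different
functions $g_\xi:\omega_2\to\omega_2$, $\xi<\omega_3$. Any countably many of
them have distinct values at some $\beta<\omega_2$. Hence the set
$$\bigl\{\langle z(g_\xi(\beta)):\xi<\omega_3\rangle:
z\in Z,\ \beta<\omega_2\bigr\}$$
has a non-null projection onto every countable set of coordinates. It is
therefore non-null, and its size is at most $\aleph_2$.\QED

In the other direction, random reals give a strong form of Theorem \ref{bs}.

\begin{theorem}\label{random}
Let $\lambda=\lambda^{\aleph_0}$ be infinite, and force with the measure
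algebra of $2^{\lambda\times\lambda}$. In the extension there are
$\cc=\lambda$ ultrafilters, any uncountably many of which have a null
intersection.
\end{theorem}

\Proof
Let $z_\alpha\in2^\lambda$, $\alpha<\lambda$, be the rows of the generic point.
A null subset of $2^\lambda$ is contained in a null Baire set coded in the
extension by countably many rows. All other rows are random over that
extension, so they avoid the set. Thus any uncountably many $z_\alpha$ form a
non-null set, and Theorem \ref{main}(2) applies to the ultrafilters
$\U_{z_\alpha}$. By Theorem \ref{sier}, no ultrafilter occurs uncountably often
in this list.\QED

\begin{corollary}
The only inequalities between $\uN$ and a cardinal of Cicho\'n's diagram that
are provable in ZFC are those which follow from Theorem \ref{cof} and the
diagram itself.
\end{corollary}

\Proof
Every cardinal of the diagram which is not below $\non(\N)$ is above
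$\mathfrak b$ or $\cov(\N)$. Apply Theorem \ref{random} to a model of Martin's
Axiom with $\lambda=\cc>\aleph_1$. The result satisfies
$\uN=\aleph_1<\mathfrak b=\cov(\N)=\cc$. So there are no further lower bounds.

Every cardinal of the diagram other than $\non(\N)$ and $\cof(\N)$ is below
$\cof(\M)$. Both $\non(\N)<\uN$ (Theorem \ref{strict}) and
$\cof(\M)<\non(\N)$ \cite[Chapter 7]{BJ} are consistent. So there are no
further upper bounds.\QED

\section{Intersection of nonmeasurable filters}

In this section we remove Martin's Axiom from Theorem \ref{fremlin}. Let
$d=d_\omega$ be the density defined before Lemma \ref{upper}, and let
$$\mathcal D=\{X\subseteq\omega:d(X)=1\}.$$
This filter is null, since $d(X)=\frac12$ for almost every $X$.

\begin{theorem}\label{filters}
There are nonmeasurable filters $\mathcal G_\xi$, $\xi<\cc$, such that
$\bigcap_{\xi\in I}\mathcal G_\xi=\mathcal D$ for every uncountable
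$I\subseteq\cc$. Consequently $\fN=\aleph_1$.
\end{theorem}

\Proof
The filters will be generated by sets which are independent with respect to
$d$. The next lemma lets us choose such sets for $\cc$ steps with no
additional axiom.

\begin{lemma}\label{bessel}
Let $K\subseteq2^\omega$ be closed with $\mu(K)>0$, and let $\mathcal B$ be a
family of fewer than $\cc$ subsets of $\omega$. Then there is $X\in K$ such
that $d(X\cap B)=\frac12d(B)$ for all $B\in\mathcal B$.
\end{lemma}

\Proof
On bounded real sequences consider the positive semidefinite form
$$(f,g)=\lim_{n\to\mathcal V}\frac1n\sum_{i<n}f(i)g(i).$$
Put $\chi_X=2\cdot1_X-1$, so that $(\chi_X,\chi_X)=1$. By the strong law of
large numbers, $(\chi_X,\chi_Y)=0$ for almost every pair $\langle X,Y\rangle$.

Mycielski's theorem \cite{M} says that, for an atomless Borel probability
measure on a Polish space and a null subset of the square of that space, there
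is a set of size $\cc$ no two distinct points of which form a pair in the null
set. Apply it to the normalized restriction of $\mu$ to $K$. We get
$P\subseteq K$ of size $\cc$ such that $\{\chi_X:X\in P\}$ is orthonormal.

By Bessel's inequality, for each $B\in\mathcal B$ the number
$$(1_B,\chi_X)=2d(X\cap B)-d(B)$$
is nonzero for only countably many $X\in P$. Since
$|\mathcal B|\cdot\aleph_0<\cc$, some $X\in P$ works for every
$B\in\mathcal B$.\QED

Let $\langle K_\alpha,\xi_\alpha\rangle$, $\alpha<\cc$, list all pairs
consisting of a closed set of positive measure and an ordinal below $\cc$.
Choose $X_\alpha\in K_\alpha$ recursively by Lemma \ref{bessel}, taking for
$\mathcal B$ the algebra generated by $\{X_\beta:\beta<\alpha\}$. By induction
on the largest index involved, the sets $X_\alpha$ are independent with respect
to $d$, and each has density $\frac12$.

Let $\mathcal G_\xi$ be generated by
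$\mathcal D\cup\{X_\alpha:\xi_\alpha=\xi\}$. Finite intersections of generators
have positive density, so $\mathcal G_\xi$ is a proper filter. It meets every
closed set of positive measure. By Theorem \ref{sier} it is nonmeasurable.

Suppose that $I$ is uncountable and $X\in\mathcal G_\xi$ for all $\xi\in I$.
For each $\xi\in I$ there is a finite set
$a_\xi\subseteq\{\alpha:\xi_\alpha=\xi\}$ such that
$Y_\xi=\bigcap_{\alpha\in a_\xi}X_\alpha$ satisfies $d(Y_\xi\setminus X)=0$.
Infinitely many $a_\xi$ have the same size $k$. As the $a_\xi$ are pairwise
disjoint, the corresponding sets $Y_\xi$ are independent and have density
$2^{-k}$. Using $m$ of them we get
$$d(\omega\setminus X)\le(1-2^{-k})^m$$
for every $m\ge1$. Hence $X\in\mathcal D$. This proves that $\fN\le\aleph_1$,
and the reverse inequality is Theorem \ref{tal}.\QED

\begin{thebibliography}{Ba2}

\bibitem[Ba1]{Ba1} T. Bartoszy\'nski, {\em On the structure of measurable
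filters on a countable set}, Real Anal. Exchange 17 (1991/92);
arXiv:math/9905124.

\bibitem[Ba2]{Ba2} T. Bartoszy\'nski, {\em Remarks on the intersection of
filters}, arXiv:math/9905114.

\bibitem[BJ]{BJ} T. Bartoszy\'nski and H. Judah, {\em Set Theory: On the
Structure of the Real Line}, A K Peters, 1995.

\bibitem[BS]{BS} T. Bartoszy\'nski and S. Shelah, {\em Intersection of
$<2^{\aleph_0}$ ultrafilters may have measure zero}, Arch. Math. Logic 31
(1992), 221--226; arXiv:math/9904068.

\bibitem[F1]{F1} D. H. Fremlin, unpublished note of August 16, 1982.

\bibitem[F2]{F2} D. H. Fremlin, {\em Measure Theory}, volumes 3 and 5, Torres
Fremlin.

\bibitem[KS]{KS} V. Kadets and D. Seliutin, {\em Conglomerated filters,
statistical measures, and representations by ultrafilters}, arXiv:2012.02866.

\bibitem[K]{K} J. Kraszewski, {\em Properties of ideals on the generalized
Cantor spaces}, J. Symbolic Logic 66 (2001), 1303--1320.

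\bibitem[M]{M} J. Mycielski, {\em Algebraic independence and measure}, Fund.
Math. 61 (1967), 165--169.

\bibitem[P]{P} S. Plewik, {\em Intersections and unions of ultrafilters without
the Baire property}, Bull. Polish Acad. Sci. Math. 35 (1987), 805--808.

\bibitem[T]{T} M. Talagrand, {\em Compacts de fonctions mesurables et filtres
non mesurables}, Studia Math. 67 (1980), 13--43.

\end{thebibliography}

\end{document}
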